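\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=1.1in]{geometry}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1}.}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Uniform Vanishing Viscosity Rate for Local MFGs]{Uniform Convergence and the Optimal Exponent of Vanishing Viscosity for Mean Field Games with Local Coupling}
\author{Claude}
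\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how fast the value function of a mean field game with a local coupling converges as the viscosity $\nu$ tends to zero. For the quadratic Hamiltonian with a Lipschitz potential, we prove uniform convergence at the rate $\nu^{1/3}|\log\nu|$, in every dimension and for monotone couplings of any polynomial growth. The estimate holds in the vacuum as well, and the terminal cost may depend on the density. The exponent $1/3$ is optimal for this class of data, and it improves to $1/2$ when there is no potential. For general convex Hamiltonians of growth $r\geq2$, we obtain the exponent $r/(4r-2)$ in a weighted exponential norm, again for every dimension and every growth of the coupling. The main tool is a version of the Lasry--Lions identity with doubled variables and an exponential weight.
\end{abstract}
\maketitle

\section{Introduction}\label{S1}

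Mean field games (MFGs) describe equilibria of differential games with a continuum of identical agents. The theory is due to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}. When an agent pays for the density at her current position, the coupling is called \emph{local}, and an equilibrium is a solution of
\begin{equation}\label{mfg}
\left\{
\begin{aligned}
&-\partial_tu_\nu-\nu\Delta u_\nu+H(x,Du_\nu)=f(x,m_\nu),\\
&\partial_tm_\nu-\nu\Delta m_\nu-\nabla\cdot(m_\nu D_pH(x,Du_\nu))=0\qquad\text{in }\Omega:=(0,T)\times\bbT^d,\\
&m_\nu(0,x)=\bar m(x),\quad u_\nu(T,x)=g(x,m_\nu(T,x)).
\end{aligned}\right.
\end{equation}
Here $u_\nu$ is the value function, $m_\nu$ is the density of agents, and $\nu\geq0$ measures the noise. The Hamiltonian is convex in $p$, and the costs $f,g$ are nondecreasing in $m$.

This paper is about the convergence of $u_\nu$, as $\nu\to0^+$, to the value function $u$ of the first-order game. We ask whether it is uniform, what its rate is, and whether the rate deteriorates with the dimension. There are two reasons to want more than convergence in the mean.
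\begin{enumerate}[itemsep=3pt]
\item Viscosity is a standard way to regularize first-order MFGs before solving them. The number $u(t,x)$ is the cost of one agent, and an error bound weighted by the density says little about an agent in a sparsely populated region.
\item For $d=1$, $H=\frac12p^2$ and $f=m$, the equations in \eqref{mfg} govern the most probable profile of the KPZ equation under lower-tail conditioning. For narrow wedge data, Lin and Tsai \cite{LT} proved that the profile converges locally uniformly, with no rate; see also \cite{LS}. They point out that $L^2$ convergence of the density is not enough for this.
\end{enumerate}

For a single Hamilton--Jacobi equation with Lipschitz data, the error is $O(\nu^{1/2})$ in the sup norm \cite{CL,Ev}. It is $O(\nu|\log\nu|)$ for uniformly convex Hamiltonians and smooth data \cite{CD,CG25}. For MFGs with a nonlocal, regularizing coupling, uniform rates were found in \cite{TZ} and improved to $\nu^{1/2}$ in \cite{YDT,CiG}. Those arguments use Lipschitz bounds on the coupling term that are independent of $\nu$, and no such bounds are known for $f(x,m_\nu)$.

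For local couplings, Cardaliaguet, Graber, Porretta and Tonon \cite{CGPT} proved that $u_\nu$ converges weakly along subsequences. The closest work to ours is that of Tang and Zhang \cite{TZ}, who obtained the first rates. Say that $H$ grows like $|p|^r$ and $f$ like $m^{q-1}$. Their bound on $u_\nu-u$ is of order $\nu^{1/8}$ in a weighted $L^2$ norm. It requires $q=2$, together with either a lower bound on $r$ that grows with $d$, or $r=2$ and $d\leq3$. In \cite[Section 8]{TZ} they ask whether the convergence is uniform, whether these restrictions can be removed, and whether the terminal cost may depend on the density. They also ask whether the exponent becomes dimension dependent when $\frac1q+\frac1r>1$.

We now describe our results for the model case $H=\frac1r|p|^r-V(x)$, $f=m^{q-1}$, with $r\geq2$, $q>1$, $d\geq1$ and $\bar m>0$. Only the Lipschitz norm of $V$ enters the constants.
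\begin{enumerate}[itemsep=3pt]
\item[(a)] {\bf Uniform convergence}. If $r=2$, then for all $q$ and $d$,
\begin{equation}\label{intro1}
\|u_\nu-u\|_{L^\infty(\Omega)}\lesssim\nu^{\frac13}|\log\nu|,\qquad\text{and}\qquad\|u_\nu-u\|_{L^\infty(\Omega)}\lesssim\nu^{\frac12}|\log\nu|\ \text{ if }V=0
\end{equation}
(see Theorem \ref{T.quad}). No lower bound on $m_\nu$ is needed for $t>0$, and $g$ may depend on $m$. To our knowledge, this is the first uniform rate for local couplings in any dimension.

\item[(b)] {\bf General Hamiltonians}. For all $r\geq2$, $q$ and $d$, and with $\gamma=\frac r{4r-2}$,
\begin{equation}\label{intro2}
\iint_\Omega\exp\Big(\frac{c\,|u_\nu-u|}{\nu^\gamma}\Big)\min\{m_\nu,m\}\,dxdt\lesssim\nu^{-\gamma}
\end{equation}
(see Theorem \ref{T.exp} and Corollary \ref{C.weak}). This gives the rate $\nu^\gamma|\log\nu|$ in every $L^s$ norm, $s<\infty$, with the weight $\min\{m_\nu,m\}$. The exponent is the same on both sides of the line $\frac1q+\frac1r=1$. It improves to $\frac r{3r-2}$ if $H$ and $f$ do not depend on $x$.

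\item[(c)] {\bf Optimality}. The exponent $\frac13$ cannot be improved within the class of data for which we prove \eqref{intro1}, not even in $L^1$ (see Theorem \ref{T.sharp}). So a local MFG can converge more slowly than any single Hamilton--Jacobi equation with Lipschitz data. The example uses a terminal cost depending on $m$, and a coupling that vanishes at moderate densities.
\end{enumerate}

Let us explain the method. The Lasry--Lions argument tests the difference of two densities against the difference of the value functions. We test it against
\[
K=\rho_\eps(x_1-x_2)\,e^{\lambda(u_1(t,x_1)-u_2(t,x_2))},
\]
where $\rho_\eps$ is a kernel of width $\eps$. The monotone terms keep their sign. After an integration by parts, the viscous errors contain the factor $Du_1-Du_2$, and the convexity of $H$ absorbs them at the price $(\nu/\eps)^{r'}$. The monotone terms in turn control the growth of $K$ along trajectories, provided that $\lambda^2\big(\eps+(\nu/\eps)^{r'}\big)$ is small. No Sobolev embedding is used, so $d$ enters only the constants.

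Several ingredients come from earlier work. Doubling of variables as a source of error estimates goes back to \cite{Ku,CL}, and exponential test functions to the theory of equations with natural growth \cite{BMP}. Comparing an MFG with its translates is the basis of \cite{PS,GM}. Section \ref{S4} uses the adjoint method \cite{Ev}, and the Hopf--Cole structure of quadratic MFGs from \cite{CLLP,Gu}.

Section \ref{S2} lists the assumptions and two preliminary estimates. The exponential estimate is proved in Section \ref{S3}, uniform convergence in Section \ref{S4}, and optimality in Section \ref{S5}. Section \ref{S6} records what remains open.

\section{Assumptions and Preliminaries}\label{S2}

Let $r\geq2$ and $r':=\frac r{r-1}$. We suppose that $H$ is locally $C^{2,\alpha}$ for some $\alpha>0$, that $\bar m$ is smooth, and that $f,g$ are continuous on $\bbT^d\times[0,\infty)$ and smooth for $m>0$. This regularity is only qualitative. The estimates depend on a constant $C_0\geq1$ for which the following hold.
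\begin{itemize}[itemsep=3pt]
\item[(H1)] (Coupling) $f(x,0)=0$, and $f(x,m)\leq C_0m^{1/C_0}$ for $m\leq1$. For all $m>0$,
\[
0\leq mf_m\leq C_0(1+f),\qquad|D_xf|\leq C_0(1+f).
\]
Moreover,
\begin{equation}\label{grow}
mf_m\geq(1+f)/C_0\quad\text{for }m\geq C_0.
\end{equation}
\item[(H2)] (Hamiltonian) $|H|+|D_xH|\leq C_0(1+|p|^r)$, $\|D_pH(\cdot,0)\|_{C^1}\leq C_0$, and
\[
H(x,p')-H(x,p)-D_pH(x,p)\cdot(p'-p)\geq|p'-p|^r/C_0\quad\text{for all }x,p,p'.
\]
\item[(H3)] (Initial and terminal data) $\bar m$ is a positive probability density with $|D\log\bar m|\leq C_0$. The terminal cost satisfies $g(x,m)-g(x,0)\leq C_0m^{1/C_0}$ for $m\leq1$, and
\[
|g(x,0)|+|D_xg(x,m)|\leq C_0,\qquad0\leq mg_m\leq C_0(1+|g|).
\]
\end{itemize}

\begin{remark}
The assumptions hold for $H=h_1(x)|p|^r+b(x)\cdot p-V(x)$, $f=h_2(x)m^{q-1}$ and $g=\bar u(x)+k\,m^{s}$, with $h_1,h_2>0$, $q>1$, $s>0$ and $k\geq0$. They imply that $f$ and $g$ grow at most polynomially in $m$, and that $1+f(x,m)\leq C(1+f(y,m))$ for all $x,y$. Neither cost has to be strictly increasing.
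\end{remark}

A \emph{classical solution} is a pair in $C^{1,2}(\overline\Omega)$ with $m>0$. The constants $c,C>0$ depend only on $d,r,T,C_0$. We always take $0<\nu\leq\nu_0$, where $\nu_0$ depends on the same quantities and is decreased when necessary. We set
\begin{equation}\label{gamma}
\begin{aligned}
&\gamma:=\frac r{4r-2},\quad\eps:=\nu^{2\gamma}&&\text{in general},\\
&\gamma:=\frac r{3r-2},\quad\eps:=\nu^{\gamma}&&\text{if $H$ and $f$ do not depend on $x$}.
\end{aligned}
\end{equation}
In both cases $\gamma\leq\frac12$, $\eps\leq\nu^\gamma$ and $(\nu/\eps)^{r'}=\nu^{2\gamma}$. Also, for $|x-y|\leq\sqrt d\,\eps$,
\begin{equation}\label{xdep}
|H(x,p)-H(y,p)|\leq C\nu^{2\gamma}(1+|p|^r),\qquad|f(x,m)-f(y,m)|\leq C\nu^{2\gamma}(1+f(y,m)).
\end{equation}

Our kernel is the probability density $\rho_\eps(z):=c_d\,\eps^{-d}\prod_{k=1}^d\cos^4\big(\frac{\pi z_k}{2\eps}\big)$ on $[-\eps,\eps]^d$, extended by zero. It is of class $C^3$, and we regard it as a function on $\bbT^d$.

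\begin{lemma}\label{L.hardy}
For $\rho=\rho_\eps(x-\cdot)$ and $v\in C^1(\bbT^d)$,
\[
\int|D\log\rho|^2\rho\,e^v\leq2\int\big(d\pi^2\eps^{-2}+|Dv|^2\big)\rho\,e^v.
\]
\end{lemma}
\begin{proof}
Differentiation gives $\Delta\rho=\big(\frac34|D\log\rho|^2-d\pi^2\eps^{-2}\big)\rho$. On the other hand, $\int e^v\Delta\rho=-\int e^vD\rho\cdot Dv\leq\int\big(\frac14|D\log\rho|^2+|Dv|^2\big)\rho\,e^v$.
\end{proof}

Next we construct a barrier. Let $A(t):=A_0e^{\Lambda t}$, and define $\hat m\geq C_0$ and $\hat u$ by
\begin{equation}\label{barrier}
f(x,\hat m(t,x))=A(t)+H(x,0),\qquad\hat u(t):=\max_xg(x,2\max\hat m)+\int_t^TA(s)\,ds.
\end{equation}
By \eqref{grow}, if $A_0$ is large then $\hat m$ is well defined and $\hat m\geq\max\bar m$. Differentiating the first relation gives
\begin{equation}\label{barrier2}
\partial_t\hat m\geq c\Lambda\hat m,\qquad|D\hat m|\leq C\hat m,
\end{equation}
with $c,C$ independent of $\Lambda$. The constant $\Lambda$ will be fixed large.

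For general $H$ we do not know that $u_\nu$ is bounded above uniformly in $\nu$. The following estimate serves as a substitute.

\begin{lemma}\label{L.tail}
Assume {\rm(H1)--(H3)} and let $\sigma:=2\nu^{-\gamma}$. There is a constant $M$ with the following property. If $(u,m)$ is a classical solution with viscosity $\nu'\in(0,\nu]$, and $E:=m(1+f(x,m)+|Du|^r)$, then
\[
u\geq-M,\qquad\iint_\Omega E\leq C,\qquad\sup_t\int_{\bbT^d}e^{\sigma(u-M)}(1+m)+\iint_\Omega e^{\sigma(u-M)}E\leq1.
\]
\end{lemma}
\begin{proof}
The lower bound follows from the maximum principle, because $f\geq0$ and $g\geq-C_0$. Write $p=Du$, $f=f(x,m)$, $\hat f=f(x,\hat m)$ and $\Phi=e^{\sigma(u-\hat u)}$.

\step1 By (H2), $H-D_pH\cdot p\leq H(x,0)-c|p|^r$. By Young's inequality, $\nu\sigma|p|^2\leq\frac c2|p|^r+C(\nu\sigma)^{r'}$, and $\sigma(\nu\sigma)^{r'}\leq C\nu^\gamma$. Hence
\[
\frac d{dt}\int\Phi m=\sigma\int\Phi m\big[A-f+H-D_pH\cdot p+\nu'\sigma|p|^2\big]\leq\int\Phi m\big[\sigma(\hat f-f)-c\sigma|p|^r+1\big].
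\]
Next,
\[
\frac d{dt}\int\Phi\hat m=\int\Phi\,\partial_t\hat m+\sigma\int\Phi\hat m(A-f+H)+\sigma\nu'\int\Phi\big(D\hat m\cdot p+\sigma\hat m|p|^2\big).
\]
With $\hat b=D_pH(x,0)$ we have $H\geq H(x,0)+\hat b\cdot p+c|p|^r$ and $\sigma\int\Phi\hat m\,\hat b\cdot p=-\int\Phi\,\nabla\cdot(\hat m\hat b)$. Also $\sigma(c|p|^r-C\nu|p|)\geq-1$. So by \eqref{barrier2}, for large $\Lambda$,
\begin{equation}\label{hatm}
\frac d{dt}\int\Phi\hat m\geq\int\Phi\hat m\big[\sigma(\hat f-f)+3\big].
\end{equation}

\step2 Subtracting, we find
\[
\frac d{dt}\int\Phi(m-\hat m)\leq-\int\Phi\big[\sigma(f-\hat f)(m-\hat m)+c\sigma m|p|^r+3\hat m-m\big]\leq-c\int\Phi(1+E).
\]
For the last inequality, use $3\hat m-m\geq\hat m$ where $m\leq2\hat m$. Where $m>2\hat m$, use $f-\hat f\geq c(1+f)$, which follows from \eqref{grow} on $[\hat m,2\hat m]$ and the monotonicity of $f$. Since $\bar m\leq\hat m$, we obtain
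\[
\int\Phi(m-\hat m)(t)+c\int_0^t\!\!\int\Phi(1+E)\leq0.
\]
At $t=T$ we have $\Phi\leq1$ where $m\leq2\hat m$, and $m-\hat m\geq\hat m$ elsewhere. Therefore $\int\Phi\hat m(T)+\iint\Phi(1+E)\leq C$. As $f\leq C(1+E)$, integrating \eqref{hatm} from $t$ to $T$ gives $\int\Phi m(t)\leq\int\Phi\hat m(t)\leq C\sigma$. This proves the third claim with $M\geq\max\hat u+1$.

Finally, $\iint m(f+D_pH\cdot p-H)=\int u(0)\bar m-\int u(T)m(T)$. The right side is at most $2M$ by the other two claims and Jensen's inequality. So $\iint E\leq C$.
\end{proof}

\section{Vanishing Viscosity Limit -- General Hamiltonians}\label{S3}

Let $(u_1,m_1)$ and $(u_2,m_2)$ be classical solutions with viscosities $\nu_1,\nu_2\in(0,\nu]$, in either order. We let $\lambda:=\tau\nu^{-\gamma}$, where $\tau\in(0,1]$ will be chosen in Proposition \ref{P.main}. Until then the constants $c,C$ are independent of $\tau$, but $\nu_0$ may depend on $\tau$. Thus
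\begin{equation}\label{lam}
\lambda\geq1,\qquad\lambda\eps\leq\tau,\qquad\lambda^2\nu^{2\gamma}\leq\tau.
\end{equation}
A function with subscript $i$ is evaluated at $(t,x_i)$. We write
\[
K:=\rho_\eps(x_1-x_2)\,e^{\lambda(u_1-u_2)},\qquad\av\phi(t):=\iint_{\bbT^d\times\bbT^d}K\phi\,dx_1dx_2.
\]
With $j=3-i$, we also set
\begin{gather*}
p_i:=Du_i,\quad f_i:=f(x_i,m_i),\quad b_i:=D_pH(x_i,p_i),\quad E_i:=m_i(1+f_i+|p_i|^r),\\
L_i:=b_i\cdot p_i-H(x_i,p_i),\qquad B_i:=H(x_i,p_j)-H(x_i,p_i)-b_i\cdot(p_j-p_i).
\end{gather*}
By (H2), $L_i\geq c|p_i|^r-C$ and $B_i\geq c|p_1-p_2|^r$.

The next lemma computes the change of $K$ along the optimal trajectories of either solution.

\begin{lemma}\label{L.double}
Assume {\rm(H1)--(H3)}. Let $i\in\{1,2\}$ and $\theta\in\{0,1\}$. Let $\mu=\mu(t,x_i)\geq0$ be a solution, possibly measure-valued, of $\partial_t\mu-\nu_i\Delta\mu-\nabla\cdot(\mu b_i)=0$. Then
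\begin{equation}\label{double}
\frac d{dt}\av{\mu e^{-\theta u_i}}=\av{\mu e^{-\theta u_i}\big[\theta(f_i+L_i)-\lambda(f_1-f_2)+(-1)^i\lambda B_i\big]}+\calR,
\end{equation}
where
\[
|\calR|\leq\lambda\av{\mu e^{-\theta u_i}\big[\tfrac12B_i+C\nu^{2\gamma}(1+|p_i|^r)\big]}.
\]
The same holds with $\rho_{\eps/2}$ in place of $\rho_\eps$.
\end{lemma}
\begin{proof}
\step1 Let $\rho=\rho_\eps(x_1-x_2)$, $\Psi=\lambda(u_1-u_2)-\theta u_i$ and $\mathsf D=D_{x_1}+D_{x_2}$. The left side of \eqref{double} is the integral of $\mu\,(\partial_t+\nu_i\Delta_{x_i}-b_i\cdot D_{x_i})(\rho e^\Psi)$. Since $\mu$ and $b_i$ do not depend on $x_j$, replacing $D_{x_i}$ by $\mathsf D$ changes the integrand by a divergence in $x_j$. As $\mathsf D\rho=0$, the left side equals
\[
\av{\mu e^{-\theta u_i}\big[\partial_t\Psi+\nu_i\,\mathsf D\cdot\mathsf D\Psi-b_i\cdot\mathsf D\Psi+\nu_i|\mathsf D\Psi|^2\big]}.
\]
Substituting $\partial_tu_k=-\nu_k\Delta u_k+H(x_k,p_k)-f_k$ for $k=1,2$, we get \eqref{double} with
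\[
\calR=\av{\mu e^{-\theta u_i}\big[(-1)^i\lambda\big(H(x_j,p_j)-H(x_i,p_j)\big)-\lambda(\nu_1-\nu_2)\Delta u_j+\nu_i|\mathsf D\Psi|^2\big]}.
\]

\step2 We estimate $\calR$ for fixed $(t,x_i)$, integrating in $x_j$ only. The first term is controlled by \eqref{xdep}. Put $X:=\eps|D\log\rho|+|p_1|+|p_2|$, so that $|D_{x_j}K|\leq KX/\eps$ by \eqref{lam}. Since $p_i$ is constant in $x_j$, we may write $\Delta u_j=\nabla_{x_j}\cdot(p_j-p_i)$ and integrate by parts:
\[
\nu\Big|\int K\Delta u_j\,dx_j\Big|\leq\frac\nu\eps\int K|p_1-p_2|X\,dx_j.
\]
For the last term, $\mathsf D\Psi=\lambda(p_1-p_2)-\theta p_i$ and $\nu\leq\lambda\nu^{2\gamma}$, so
\[
\nu|\mathsf D\Psi|^2\leq2\lambda\frac\nu\eps|p_1-p_2|X+2\lambda\nu^{2\gamma}|p_i|^2.
\]
By Young's inequality, $r'\leq2$ and $(\nu/\eps)^{r'}=\nu^{2\gamma}$,
\[
3\frac\nu\eps|p_1-p_2|X\leq\frac14B_i+C\nu^{2\gamma}(1+X^2).
\]
Lemma \ref{L.hardy} with $v=\pm\lambda u_j$ gives $\int KX^2dx_j\leq C\int K(1+|p_1|^2+|p_2|^2)\,dx_j$. It remains to use $r\geq2$, the bound $|p_j|^r\leq C(|p_i|^r+B_i)$, and $C\nu^{2\gamma}\leq\frac14$.
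\end{proof}

The following estimate is the core of the paper.

\begin{proposition}\label{P.main}
Assume {\rm(H1)--(H3)}. There is $\tau\in(0,1]$, depending only on $d,r,T,C_0$, such that
\[
N:=\sup_{t\in[0,T]}\av{m_1+m_2}+\int_0^T\av{E_1+E_2}\,dt\leq C\lambda.
\]
\end{proposition}
\begin{proof}
Note that $N$ is finite, because the solutions are classical. Let
\[
\delta f:=f(x_1,m_1)-f(x_1,m_2),\qquad G:=\delta f\,(m_1-m_2)+m_1B_1+m_2B_2\geq0.
\]

\step1 We record two pointwise inequalities on the support of $K$. By the monotonicity of $f$ in $m$, $(m_1+m_2)(1+f_1+f_2)\leq C(E_1+E_2)$. So \eqref{xdep} gives
\begin{equation}\label{pt1}
(m_1+m_2)|f_1-f_2-\delta f|\leq C\nu^{2\gamma}(E_1+E_2).
\end{equation}
We also have $(m_1+m_2)|\delta f|\leq C(1+f_1+f_2)|m_1-m_2|$. This follows from $mf_m\leq C_0(1+f)$ if $\frac12\leq m_1/m_2\leq2$, and from $|m_1-m_2|\geq\frac13(m_1+m_2)$ otherwise. Multiplying by $|\delta f|$ shows that $(m_1+m_2)|\delta f|^2\leq C(1+f_1+f_2)G$. By Young's inequality, \eqref{pt1} and \eqref{lam}, for each $\eta\in(0,1)$,
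\begin{equation}\label{pt2}
\lambda(m_1+m_2)|f_1-f_2|\leq C(\eta+\tau)(E_1+E_2)+C\eta^{-1}\lambda^2G.
\end{equation}

\step2 Large values of $u_i$ are negligible. Let $M$ and $\sigma\geq2\lambda$ be as in Lemma \ref{L.tail}, and let $\chi_i$ be the indicator of $\{u_i>3M+1\}$. We claim that
\begin{equation}\label{tails}
\sup_t\av{\chi_im_i}+\int_0^T\av{\chi_iE_i}\,dt\leq C\qquad(i=1,2).
\end{equation}
If $\chi_1=1$, then $\lambda(u_1-u_2)\leq\lambda(u_1+M)\leq\sigma(u_1-M)$. Integrating in $x_2$ and applying Lemma \ref{L.tail} gives the case $i=1$. If $\chi_2=1$, then $e^{\lambda(u_1-u_2)}\leq1+e^{\sigma(u_1-M-1)}$, so $\int K\,dx_1\leq1+C\eps^{-d}e^{-\sigma}\leq C$. The case $i=2$ follows, since $\int m_2=1$ and $\iint E_2\leq C$.

\step3 We derive the weighted Lasry--Lions inequality. Apply Lemma \ref{L.double} with $\theta=0$ and $\mu=m_i$, and subtract the two identities. In view of \eqref{pt1},
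\[
\frac d{dt}\av{m_1-m_2}\leq-\frac\lambda2\av G+C\lambda\nu^{2\gamma}\av{E_1+E_2}.
\]
By (H3), $\av{m_1-m_2}(0)\leq C\eps\av{m_1}(0)$. Integrating in time and using \eqref{lam}, we get
\begin{equation}\label{LL}
\lambda\av{m_1-m_2}(T)+\frac{\lambda^2}2\int_0^T\av G\,dt\leq C\tau N.
\end{equation}

At time $T$, let $S:=\{\lambda(u_1-u_2)\geq1+C_0\sqrt d\}$. Outside $S$ we have $K\leq C\rho_\eps$, so this region contributes at most $C$ to $\av{m_1+m_2}$. On $S$, the Lipschitz continuity of $g$ in $x$ gives $g(x_1,m_1)-g(x_1,m_2)\geq1/\lambda$, and in particular $m_1>m_2$. If moreover $\chi_1=0$, then $mg_m(x_1,m)\leq C$ for $m\leq m_1$. Hence $\log(m_1/m_2)\geq c/\lambda$, and $m_1\leq C\lambda(m_1-m_2)$. The part of $S$ where $\chi_1=1$ is covered by \eqref{tails}. Altogether,
\[
\av{m_1+m_2}(T)\leq C\lambda\av{m_1-m_2}(T)+C\lambda.
\]
Combined with \eqref{LL}, this yields
\begin{equation}\label{LL2}
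\av{m_1+m_2}(T)+\lambda^2\int_0^T\av G\,dt\leq C\tau N+C\lambda.
\end{equation}

\step4 We bound $N$ by the left side of \eqref{LL2}. Apply Lemma \ref{L.double} with $\theta=1$ and $\mu=m_i$, and let $Z_i:=\av{m_ie^{-u_i}}$. Since $L_i\geq c|p_i|^r-C$, $\lambda\nu^{2\gamma}\leq\nu^\gamma$ and $e^{-u_i}\leq C$,
\[
Z_i'\geq c\av{e^{-u_i}E_i}-CZ_i-C\lambda\av{m_i|f_1-f_2|+m_iB_i}.
\]
By \eqref{pt2} and Gronwall's inequality backward from $T$,
\[
\sup_tZ_i+\int_0^T\av{e^{-u_i}E_i}\,dt\leq C\av{m_i}(T)+C(\eta+\tau)N+C\eta^{-1}\lambda^2\int_0^T\av G\,dt.
\]
We have $e^{-u_i}\geq c$ where $\chi_i=0$. So \eqref{tails} and \eqref{LL2} give
\[
N\leq C(\eta+\tau)N+C\eta^{-1}(\tau N+\lambda).
\]
Choosing $\eta$ small, and then $\tau$ small, finishes the proof.
\end{proof}

From now on $\tau$ is fixed. We can now prove the main theorem of the section.

\begin{theorem}\label{T.exp}
Assume {\rm(H1)--(H3)} and let $\gamma$ be given by \eqref{gamma}. If $0<\nu'\leq\nu\leq\nu_0$, and $(u_\nu,m_\nu)$, $(u_{\nu'},m_{\nu'})$ are classical solutions of \eqref{mfg}, then
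\begin{equation}\label{exp}
\sup_{t\in[0,T]}\int_{\bbT^d}\exp\Big(\frac{c\,|u_\nu-u_{\nu'}|}{\nu^\gamma}\Big)\min\{m_\nu,m_{\nu'}\}\,dx\leq C\nu^{-\gamma}.
\end{equation}
\end{theorem}
\begin{proof}
We use Proposition \ref{P.main} twice. For the pair $(u_\nu,u_{\nu'})$, Jensen's inequality in $x_2$ gives the first bound below. For the pair $(u_{\nu'},u_{\nu'})$, Jensen's inequality in $x_1$ gives the second:
\[
\int e^{\lambda(u_\nu-\rho_\eps*u_{\nu'})}m_\nu\leq C\lambda,\qquad\int e^{\lambda(\rho_\eps*u_{\nu'}-u_{\nu'})}m_{\nu'}\leq C\lambda.
\]
By the Cauchy--Schwarz inequality, $\int e^{\frac\lambda2(u_\nu-u_{\nu'})}\min\{m_\nu,m_{\nu'}\}\leq C\lambda$. The same argument applies with the two solutions exchanged.
\end{proof}

\begin{remark}
The weight in \eqref{exp} has mass at most one. So $u_\nu-u_{\nu'}$ has weighted $L^s$ norm at most $C(s+|\log\nu|)\nu^\gamma$, for all $1\leq s<\infty$. At $t=0$ the weight is $\bar m\geq c$ and can be dropped.
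\end{remark}

For general $H$, classical solutions are not known to exist. We therefore extend the estimate to weak solutions, under the following extra assumption.
\begin{itemize}
\item[(H4)] $g=\bar u(x)$ does not depend on $m$. The coupling is strictly increasing in $m$, and $C_0^{-1}m^{q-1}-C_0\leq f\leq C_0m^{q-1}+C_0$ for some $q>1$.
\end{itemize}
Let $F(x,m):=\int_0^mf(x,s)\,ds$, and let $F^*$ be its conjugate in $m\geq0$. Weak solutions are characterized through the minimization of
\[
\calA(u,\alpha):=\iint_\Omega F^*(x,\alpha)-\int_{\bbT^d}u(0)\bar m\quad\text{subject to}\quad-\partial_tu-\nu\Delta u+H(x,Du)\leq\alpha,\ \ u(T)\leq\bar u.
\]
We use the following facts from \cite{CGPT}. That paper assumes $r\geq q/(q-1)$ in order to treat variable diffusions; for the Laplacian and all $q>1$, see \cite[Sections 2--3]{TZ}.
\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item For each $\nu\geq0$ there is a unique density $m_\nu$. The weak solutions are the pairs $(u_\nu,m_\nu)$ for which $(u_\nu,f(\cdot,m_\nu))$ minimizes $\calA$. They exist, and $u_\nu$ is unique a.e.\ in $\{m_\nu>0\}$.
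\item The infimum of $\calA$ is unchanged if one requires $u\in C^2$ and equality in both constraints. Moreover, $\calA(u,\alpha)-\min\calA\geq\iint[F(x,m_\nu)+F^*(x,\alpha)-\alpha m_\nu]$.
\item A minimizing sequence with $\alpha\geq0$ and equality in the constraints has a subsequence converging weakly to a minimizer.
\item As $\nu\to0$, $m_\nu\to m_0$ in $L^q(\Omega)$, and along a subsequence $u_\nu$ converges weakly to some $u_0$ such that $(u_0,m_0)$ is a weak solution with $\nu=0$.
\end{enumerate}

\begin{corollary}\label{C.weak}
Assume {\rm(H1)--(H4)}. Let $(u_\nu,m_\nu)$ and $(u,m)$ be weak solutions of \eqref{mfg} with viscosities $\nu\in(0,\nu_0]$ and $0$. Then \eqref{intro2} holds, with $\gamma$ given by \eqref{gamma}.
\end{corollary}
\begin{proof}
Let $f^n:=\zeta_n(f)$, where $\zeta_n$ is smooth, bounded, concave and nondecreasing, with $\zeta_n(s)=s$ for $s\leq n$. Then $f^n$ satisfies (H1), except that \eqref{grow} holds only where $f\leq n$. We used \eqref{grow} only in \eqref{barrier}, \eqref{barrier2} and Lemma \ref{L.tail}, and only for $m\leq2\max\hat m$. So Theorem \ref{T.exp} applies to $f^n$ for large $n$, with constants independent of $n$.

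Under (H2) and for fixed $\nu>0$, solutions of the first equation in \eqref{mfg} with a bounded right side and Lipschitz terminal data have a Lipschitz bound in $x$ that depends only on those norms \cite[Theorem 1.1]{CG20}. (For $d=1$, add a dummy variable.) Schauder's fixed point theorem and linear parabolic theory \cite{LSU} then give a classical solution $(u^n,m^n)$ for the coupling $f^n$.

Put $\alpha^n=f^n(\cdot,m^n)$. By convexity, $(u^n,\alpha^n)$ minimizes the functional $\calA_n$ associated with $f^n$ among $C^2$ competitors. We have $\calA\leq\calA_n$, with equality when $\alpha\leq n$. By (ii), $(u^n,\alpha^n)$ is a minimizing sequence for $\calA$, and along a subsequence $\alpha^n\to f(\cdot,m_\nu)$ a.e. Hence $m^n\to m_\nu$ a.e. By (iii), we may assume that $u^n$ converges weakly to some $u_\nu$ as in (i).

The functional $(v,\mu)\mapsto\iint e^{c|v|/\nu^\gamma}\mu$ is lower semicontinuous under weak $L^1$ convergence of $v$ and a.e.\ convergence of $\mu\geq0$ \cite{Io}. We integrate \eqref{exp} in time, let $n\to\infty$, and then let $\nu'\to0$ using (iv). By (i), the resulting integral does not depend on the choice of weak solutions.
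\end{proof}

\section{Uniform Convergence of $u_\nu$}\label{S4}

The previous estimates give no information in the vacuum. In this section we show that any gradient bound that is polynomial in $1/\nu$ upgrades them to the sup norm. We then prove such a bound for quadratic Hamiltonians.

\begin{theorem}\label{T.unif}
Assume {\rm(H1)--(H3)}. Suppose that for some $k\geq1$ and all small $\nu$ there is a classical solution with $\|Du_\nu\|_{L^\infty(\Omega)}\leq\nu^{-k}$. Then there is $u\in C(\overline\Omega)$ such that, for small $\nu$,
\[
\|u_\nu-u\|_{L^\infty(\Omega)}\leq C\nu^\gamma|\log\nu|,
\]
where $C$ depends also on $k$. If {\rm(H4)} holds, then $(u,m_0)$ is a weak solution of \eqref{mfg} with $\nu=0$.
\end{theorem}
\begin{proof}
We keep the notation of Section \ref{S3}, with $\nu_1,\nu_2\in[\nu/2,\nu]$.

\step1 Let $h:=\nu^{k+2}\leq\eps/8$. On a spatial ball of radius $h$, the functions $\sigma u_i$ and $\lambda u_i$ oscillate by at most $1$. So Lemma \ref{L.tail} gives $|u_i|\leq M+1$. Let $\tilde K$ be defined like $K$, with $\rho_{\eps/2}$ in place of $\rho_\eps$. Then $\tilde K(t,x_1,x_2)\leq CK(t,x_1,x_2')$ whenever $|x_2-x_2'|\leq h$. Averaging over $x_2'$, we get
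\begin{equation}\label{sup}
\sup_{x_2}\int\tilde K\phi\,dx_1\leq Ch^{-d}\av\phi\qquad\text{for all }\phi=\phi(t,x_1)\geq0.
\end{equation}
Let $\delta:=\lambda^{-C_0}$. If $m_1\leq\delta$, then $\lambda f_1\leq C_0$ by (H1). At time $T$ we then also have $\lambda(u_1-u_2)\leq C$ on the support of $\tilde K$, by (H3). Therefore
\begin{equation}\label{vac}
\lambda f_1\leq C_0+\lambda\delta^{-1}E_1,\qquad\tilde K\leq C\rho_{\eps/2}+\delta^{-1}\tilde Km_1\quad\text{at }t=T.
\end{equation}

\step2 Fix $(t_0,y_0)\in[0,T)\times\bbT^d$. Let $\mu(t)$ be the law of the diffusion with drift $-b_2$ and viscosity $\nu_2$ that starts from $y_0$ at time $t_0$. Set $Z(t):=\iint\tilde Ke^{-u_2}\,dx_1\,\mu(t,dx_2)$. We apply Lemma \ref{L.double} with $i=2$ and $\theta=1$, and discard the nonnegative terms $f_2$ and $B_2$. With \eqref{sup} and \eqref{vac}, this gives
\[
Z'\geq-CZ-C\lambda\delta^{-1}h^{-d}\av{E_1},\qquad Z(T)\leq C+C\delta^{-1}h^{-d}\av{m_1}(T).
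\]
By Gronwall's inequality and Proposition \ref{P.main}, $Z(t_0)\leq\nu^{-C}$.

\step3 Let $|x_0-y_0|\leq\eps/8$. Restricting the integral that defines $Z(t_0)$ to $|x_1-x_0|\leq h$, we find $Z(t_0)\geq c\,h^de^{\lambda(u_1(t_0,x_0)-u_2(t_0,y_0))}$. Hence
\begin{equation}\label{ptw}
u_1(t_0,x_0)-u_2(t_0,y_0)\leq C\nu^\gamma|\log\nu|.
\end{equation}
Take $x_0=y_0$ and exchange the two solutions. This shows that $\|u_\nu-u_{\nu'}\|_\infty\leq C\nu^\gamma|\log\nu|$ for $\nu'\in[\nu/2,\nu]$. Summing over dyadic scales extends the bound to all $\nu'\leq\nu$, so $u_\nu$ converges uniformly at the stated rate. The last claim follows from (iv).
\end{proof}

We turn to the case
\begin{equation}\label{quad}
H(x,p)=\tfrac12|p|^2-V(x)\quad\text{with $V$ smooth},\qquad f=f(m).
\end{equation}
Smooth solutions for quadratic Hamiltonians were constructed in \cite{CLLP}, and the order structure used in Step 1 below appears in \cite{Gu}. What we need in addition is the polynomial dependence on $\nu$.

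\begin{proposition}\label{P.quad}
Assume {\rm(H1)--(H3)} and \eqref{quad}. For $\nu\leq\nu_0$ there is a unique classical solution of \eqref{mfg}, and $\|Du_\nu\|_{L^\infty(\Omega)}\leq C\nu^{-2}$.
\end{proposition}
\begin{proof}
Uniqueness follows from the Lasry--Lions argument \cite{LL}. We drop the subscript $\nu$ and set $w:=u+2\nu\log m$. With $m=e^{(w-u)/2\nu}$, the system is equivalent to
\begin{align}
-\partial_tu-\nu\Delta u+\tfrac12|Du|^2&=V+f(m),&u(T)&=g(\cdot,m(T)),\label{eu}\\
\partial_tw-\nu\Delta w-\tfrac12|Dw|^2&=-V-f(m),&w(0)&=u(0)+2\nu\log\bar m.\label{ew}
\end{align}

\step1 We construct a solution with $|u|+|w|\leq C$. For a given continuous $w$, the terminal condition in \eqref{eu} determines $u(T)$, and \eqref{eu} is a semilinear heat equation for $e^{-u/2\nu}$. It satisfies the comparison principle, and its solution is nondecreasing in $w$. In the same way, for a given $u$, the solution of \eqref{ew} is nondecreasing in $u$.

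Let $\ell:=\rho_\nu*\log\hat m$, with convolution in $x$. By \eqref{barrier2}, $\partial_t\ell\geq c\Lambda$ and $|D\ell|+\nu|\Delta\ell|\leq C$. The value $e^\ell$ lies between the extreme values of $\hat m$ on a cube of side $2\nu$, and $V+f(\hat m)=A$. So $|V+f(e^\ell)-A|\leq C_1\nu$. None of these constants depends on $\Lambda$. Define
\[
u^+:=\hat u+C_1\nu(T-t),\qquad w^+:=u^++2\nu\ell.
\]
Then $-\partial_tu^+\geq V+f(e^\ell)$, and for large $\Lambda$,
\[
\partial_tw^+-\nu\Delta w^+-\tfrac12|Dw^+|^2\geq-A+(c\Lambda-C)\nu\geq-V-f(e^\ell).
\]
Also $u^+(T)\geq g(\cdot,e^{\ell(T)})$ and $\ell(0)\geq\log\bar m$. Thus $(u^+,w^+)$ is a supersolution of \eqref{eu}--\eqref{ew}. The pair $u^-:=-C_2(1+T-t)$, $w^-:=-C_3(1+t)$ is a subsolution if $C_2$ and then $C_3$ are large, because $w^-\leq u^-$ keeps the corresponding density below $1$.

Solving \eqref{eu} and then \eqref{ew} therefore maps $\{w\in C(\overline\Omega):w^-\leq w\leq w^+\}$ into itself. The map is continuous by comparison. It is compact, because interior estimates bound $u(0)$ in $C^1$. Schauder's theorem gives a fixed point, which is smooth by the usual bootstrap. In particular,
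\begin{equation}\label{crude}
|u|+|w|\leq C,\qquad e^{-C/\nu}\leq m\leq e^{C/\nu}.
\end{equation}

\step2 Fix a unit vector $e$, and let $U:=\partial_eu$, $W:=\partial_ew$ and $\kappa:=mf'(m)/2\nu$. Define
\[
\calL_1:=-\partial_t-\nu\Delta+Du\cdot D,\qquad\calL_2:=\partial_t-\nu\Delta-Dw\cdot D.
\]
Differentiating \eqref{eu} and \eqref{ew} gives
\begin{equation}\label{lin}
\calL_1U=\kappa(W-U)+\partial_eV,\qquad\calL_2W=-\kappa(W-U)-\partial_eV.
\end{equation}
At $t=0$ we have $|W-U|\leq C\nu$. At $t=T$ we have $U=D_xg\cdot e+\kappa_T(W-U)$, where $\kappa_T:=mg_m/2\nu$ lies in $[0,C/\nu]$ by (H3) and \eqref{crude}. Since $m(\calL_1+\calL_2)\varphi=-2\nu\nabla\cdot(mD\varphi)$, every smooth $\varphi$ satisfies
\begin{equation}\label{two}
\frac d{dt}\int m\varphi=-\int m\,\calL_1\varphi=\int m\,\calL_2\varphi.
\end{equation}

Let $s:=\eta\nu$ with $\eta$ small, and set
\[
P:=\int me^{sU},\qquad Q:=\int me^{sW},\qquad J:=s\int\kappa m(W-U)(e^{sW}-e^{sU})\geq0.
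\]
Let $S:=\sup_t(P+Q)$. We claim that $S\leq C/\nu$. Use the first formula in \eqref{two} for $P$ and the second for $Q$. The terms with $|DU|^2$ and $|DW|^2$ have a favorable sign, and $(Q-P)'\leq-J+CsS$. Since $(Q-P)(0)\leq CsS$,
\begin{equation}\label{QP}
(Q-P)(t)+\int_0^tJ\leq CsS.
\end{equation}
At time $T$, wherever $U\geq C_0+1/s$, the terminal condition forces $s(W-U)\geq c\nu$. Elsewhere $e^{sU}\leq C$. So $(Q-P)(T)\geq c\nu P(T)-C$, and
\begin{equation}\label{PT}
\nu P(T)+\int_0^TJ\leq C(1+sS).
\end{equation}
Next, $\calL_1u=V+f+\frac12|Du|^2$. So \eqref{two} gives
\[
\frac d{dt}\int me^{sU-u}\geq\int me^{sU-u}\big[f-C-s\kappa(W-U)\big]\geq-C\int me^{sU-u}-\frac C\nu J.
\]
Here we used $s\kappa(W-U)\leq\frac{\nu\kappa}{C_0}+\frac{C}{\nu}s^2\kappa(W-U)_+^2$, together with $\nu\kappa\leq C_0(1+f)$ and $e^{sW}-e^{sU}\geq se^{sU}(W-U)$. By Gronwall's inequality, \eqref{crude} and \eqref{PT}, $\sup_tP\leq\frac C\nu(1+sS)$. By \eqref{QP}, $S\leq2\sup_tP+CsS$. The claim follows for small $\eta$.

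\step3 By \eqref{crude}, the functions $e^{-u/2\nu}$ and $e^{w/2\nu}$ solve backward and forward heat equations, respectively, with right sides bounded by $e^{C/\nu}$. By interior estimates \cite{LSU}, the $C^{1/2}_x$ norm of $U$ for $t\leq T/2$, and that of $W$ for $t\geq T/2$, are at most $e^{C/\nu}$. So for $t\leq T/2$, we have $U(t,\cdot)\geq\max_xU(t,x)-1$ on a ball of radius $e^{-C/\nu}$. Since $m\geq e^{-C/\nu}$ and $P\leq C/\nu$, it follows that $sU\leq C/\nu$. Thus $U\leq C\nu^{-2}$ for $t\leq T/2$, and likewise $W\leq C\nu^{-2}$ for $t\geq T/2$.

Finally, $U(T)\leq C_0+W(T)_+$ by the terminal condition. The maximum principle for the first equation in \eqref{lin} then gives $U\leq C\nu^{-2}$ on $[T/2,T]$ as well. As $e$ was arbitrary, the proof is complete.
\end{proof}

Proposition \ref{P.quad} and Theorem \ref{T.unif}, with $r=2$ in \eqref{gamma}, give our main result.

\begin{theorem}\label{T.quad}
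Let $d\geq1$, and assume {\rm(H1)--(H3)} and \eqref{quad}. Then $u_\nu$ converges uniformly to a function $u\in C(\overline\Omega)$, and for all $\nu\leq\nu_0$,
\[
\|u_\nu-u\|_{L^\infty(\Omega)}\leq C\nu^{1/3}|\log\nu|.
\]
If $V$ is constant, then $\|u_\nu-u\|_{L^\infty(\Omega)}\leq C\nu^{1/2}|\log\nu|$. The constants $C,\nu_0$ depend only on $d,T,C_0$. Under {\rm(H4)}, $(u,m_0)$ is a weak solution of the first-order system.
\end{theorem}

\begin{remark}
Weak solutions determine $u$ only on $\{m_0>0\}$. The theorem shows that vanishing viscosity selects one value function on all of $\overline\Omega$. Moreover, \eqref{ptw} with $\nu_1=\nu_2$ shows that
\[
|u(t,x)-u(t,y)|\leq C|x-y|^{1/2}\big|\log|x-y|\big|
\]
for small $|x-y|$, whatever the dimension and the growth of $f$.
\end{remark}

\section{Optimality of the Exponent}\label{S5}

We show that $\frac13$ is the best exponent in Theorem \ref{T.quad}. Potential wells of width and depth $R\sim\nu^{2/3}$ trap deterministic agents, but not noisy ones. This changes the total cost only by $O(R)$. However, it decides whether the population can spread out an excess density of size $\sqrt R$, and the terminal cost records the difference.

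\begin{theorem}\label{T.sharp}
Let $d\geq1$ and $g(x,m)=m$. Let $f(m)$ be smooth and nondecreasing, equal to $0$ on $[0,3]$ and to $m-4$ on $[5,\infty)$. There are $C_0$ and $c>0$ such that for every small $\nu$ one can find smooth $V$ and $\bar m$ with the following properties. Assumptions {\rm(H1)--(H3)} hold with $H=\frac12|p|^2-V$ and the constant $C_0$, and the limit $u$ in Theorem \ref{T.quad} satisfies
\[
\int_{\bbT^d}|u_\nu(0,x)-u(0,x)|\,dx\geq c\,\nu^{1/3}.
\]
\end{theorem}
\begin{proof}
The data will depend on one coordinate only, so we may take $d=1$. Fix a smooth $1$-periodic function $\chi$ with $0\leq\chi\leq3$, $\int_0^1\chi=1$ and $\chi=0$ on $[0,\frac12]$. Let $\omega:=\int_0^1\chi^2$ and $\psi(x):=\cos2\pi x$. For a small $\eta>0$ to be fixed, let $1/R:=\lceil(\eta\nu^2)^{-1/3}\rceil$, and set
\[
V(x):=R\,\chi(x/R)^2,\qquad\bar m_a:=1+a\psi,\qquad0\leq a\leq a_*:=\sqrt{R/(2\pi^2)}.
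\]
These data satisfy (H1)--(H3) with $C_0$ independent of $\nu,\eta,a$. Note that $R$-periodic functions are orthogonal to $\psi$ and $\psi'$. We write $(u^a_{\nu'},m^a_{\nu'})$ for the solution with viscosity $\nu'\leq\nu$ and initial density $\bar m_a$.

\step1 For smooth $n>0$ and $j$ with $n_t-\nu'n_{xx}+j_x=0$, let
\[
\calB(n,j):=\iint_\Omega\Big[\frac{j^2}{2n}+Vn+F(n)\Big]+\frac12\int n(T)^2.
\]
For smooth $\varphi$, put $\alpha:=-\varphi_t-\nu'\varphi_{xx}+\frac12\varphi_x^2-V$. Integration by parts gives
\[
\calB(n,j)=\int\varphi(0)n(0)+\iint_\Omega\Big[\frac{(j+n\varphi_x)^2}{2n}+F(n)-\alpha n\Big]+\int\Big[\frac12n^2-\varphi n\Big](T).
\]
Let $\calV_{\nu'}(a)$ be the value of $\calB$ at $(m^a_{\nu'},-m^a_{\nu'}\partial_xu^a_{\nu'})$. When $\varphi=u^a_{\nu'}$, this pair minimizes the last two integrands pointwise. Hence $\calB(n,j)\geq\calV_{\nu'}(a)+\int u^a_{\nu'}(0)(n(0)-\bar m_a)$. It follows that $\calV_{\nu'}(a)$ is the minimum of $\calB$ over $n(0)=\bar m_a$. It also follows that $\calV_{\nu'}$ is convex, with subgradient $\int\psi\,u^a_{\nu'}(0)$ at $a$. So
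\begin{equation}\label{sub}
\calV_{\nu'}(a_*)-\calV_{\nu'}(0)=\int_0^{a_*}\!\!\int\psi(x)\,u^a_{\nu'}(0,x)\,dx\,da.
\end{equation}
The same identity for $\calB$, with $F\geq0$, shows that
\begin{equation}\label{dual}
\calV_{\nu'}(a)\geq\int\varphi(0)\bar m_a-\frac12\int\varphi(T)^2\qquad\text{whenever }\alpha\leq0.
\end{equation}

\step2 Consider the viscosity $\nu'=\nu$. Let $\xi$ be the periodic solution of $-\xi''=\chi^2-\omega$ with mean zero, and take
\[
\varphi=1+\frac{R^3}\nu\,\xi(x/R)+\Big(\omega R-\frac{R^4}{\nu^2}\|\xi'\|_\infty^2\Big)(T-t).
\]
Then $\alpha\leq0$. Since $R^3\leq\eta\nu^2$, \eqref{dual} gives $\calV_\nu(0)\geq\frac12+\omega TR-C\eta R$.

For $a=a_*$ we use the competitor $n=1+a_*(1-st/T)\psi$, $j=\nu n_x+\frac{a_*s}{2\pi T}\sin2\pi x$, with $s\in[0,1]$. Its cost is
\[
\frac12+\omega TR+\frac{a_*^2}4\Big[\frac{s^2}{4\pi^2T}+(1-s)^2+o(1)\Big]\qquad\text{as }\nu\to0.
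\]
Minimizing in $s$, we obtain
\begin{equation}\label{noisy}
\calV_\nu(a_*)-\calV_\nu(0)\leq\frac{a_*^2}4\Big[\frac1{1+4\pi^2T}+o(1)\Big]+C\eta R.
\end{equation}

\step3 Now let $\nu'\to0$, with $R$ fixed. Choose a smooth $\vartheta:[0,T]\to[0,1-\eta]$ with $\vartheta(0)=\vartheta(T)=0$ and $\int_0^T(1-\vartheta)\leq2\eta T$. For $a=0$ we use the competitor
\[
n=1-\vartheta(t)+\vartheta(t)\,\chi\big(x/R+\tfrac12\big),
\]
which moves the mass into the wells. It satisfies $\eta\leq n\leq3$ and $\iint Vn\leq C\eta R$, and it has a flux with $|j-\nu'n_x|\leq C_\eta R$. Hence $\limsup_{\nu'\to0}\calV_{\nu'}(0)\leq\frac12+C\eta R+C_\eta R^2$.

For $a=a_*$, define the periodic function
\[
\varphi_0(x):=1+a_*+a_*\int_0^x\psi'(y)\,\chi(y/R)\,dy.
\]
By the choice of $a_*$, $\frac12(\varphi_0')^2\leq V$. Since $\chi$ has mean one, $|\varphi_0-\bar m_{a_*}|\leq Ca_*R$. Using $\varphi=\varphi_0-\nu'\|\varphi_0''\|_\infty(T-t)$ in \eqref{dual}, we get
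\[
\liminf_{\nu'\to0}\calV_{\nu'}(a_*)\geq\frac12\int\bar m_{a_*}^2-\frac12\int(\varphi_0-\bar m_{a_*})^2\geq\frac12+\frac{a_*^2}4-CR^3.
\]

\step4 By Theorem \ref{T.quad}, $u^a_{\nu'}$ converges to a limit $u^a$, uniformly in $(a,t,x)$. Combining \eqref{sub}, \eqref{noisy} and Step 3,
\[
\int_0^{a_*}\!\!\int\psi\,(u^a-u^a_\nu)(0)\,dx\,da\geq\frac{a_*^2}4\Big[\frac{4\pi^2T}{1+4\pi^2T}-o(1)\Big]-C\eta R-C_\eta R^2.
\]
The right side is at least $cR$ if we fix $\eta$ small and then take $\nu$ small. So for some $a\in[0,a_*]$ we have $\int|u^a-u^a_\nu|(0)\,dx\geq cR/a_*\geq c\,\nu^{1/3}$.
\end{proof}

\section{Open problems}\label{S6}

\begin{enumerate}[itemsep=3pt]
\item Theorem \ref{T.sharp} concerns the worst case over a class of data. Is the rate better for a fixed power coupling, or for potentials bounded in $C^2$? Is the logarithm in Theorem \ref{T.quad} necessary?
\item For non-quadratic Hamiltonians, our uniform estimate is conditional on the gradient bound in Theorem \ref{T.unif}. When does that bound hold? What is the rate for $1<r<2$, where the viscous errors in Lemma \ref{L.double} grow faster than $H$?
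\item We assumed $\bar m>0$, and we worked on the torus. Do the estimates extend to compactly supported data on $\bbR^d$, and to the singular narrow wedge data of \cite{LT,LS}?
\end{enumerate}

\end{document}
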